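\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sprod}[2]{\langle {#1}, {#2} \rangle}
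\newcommand{\norm}[1]{\lVert {#1} \rVert}

\title[The soft edge regime: short proofs]
{Unbounded Jacobi matrices in the soft edge regime: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jacobi matrix, orthogonal polynomials, periodic modulation, absolute continuity,
Tur\'an determinants, Carmona's formula}
\subjclass[2020]{Primary: 47B25, 47B36, 42C05.}

\begin{document}

\begin{abstract}
We give short proofs of \'Swiderski's four theorems on periodically modulated Jacobi matrices in the
soft edge regime. The bounds on generalised eigenvectors rest on one application of Green's formula
over a period, which also exhibits the exceptional interval as the range of a Rayleigh quotient. The
formula for the spectral density is obtained from Carmona's approximation by freezing the boundary
condition. This argument does not use the hypothesis $a_{n+N}-a_n \to 0$, so the formula holds for
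linearly growing coefficients too, as \'Swiderski expected.
\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n : n \geq 0)$ be a sequence of positive numbers and $(b_n : n \geq 0)$ a sequence of real
numbers. The \emph{Jacobi matrix} $A$ is the operator given by
\[
	\calA =
	\begin{pmatrix}
		b_0 & a_0 & 0 & \ldots \\
		a_0 & b_1 & a_1 & \ldots \\
		0 & a_1 & b_2 & \\
		\vdots & \vdots & & \ddots
	\end{pmatrix}
\]
on the domain $\{ f \in \ell^2 : \calA f \in \ell^2 \}$. We write $(\delta_n : n \geq 0)$ for the
standard basis of $\ell^2$ and, when $A$ is self-adjoint, $\mu$ for the spectral measure of $A$ at
$\delta_0$. Real solutions of
\begin{equation} \label{eq:rec}
	a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1} = x u_n \quad (n \geq 1)
\end{equation}
are called \emph{generalised eigenvectors} associated with $x \in \RR$. The initial values $1$ and
$(x-b_0)/a_0$ produce the orthonormal polynomials $(p_n(x) : n \geq 0)$.

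Throughout, $r$ and $q$ are real $N$-periodic sequences on $\ZZ$ satisfying the \emph{soft edge}
condition
\begin{equation} \label{eq:soft}
	\begin{pmatrix} 0 & 1 \\ -r_{N-1} & -q_{N-1} \end{pmatrix} \cdots
	\begin{pmatrix} 0 & 1 \\ -r_0 & -q_0 \end{pmatrix} = \gamma \Id, \quad \gamma \in \{-1,1\}.
\end{equation}
The model case is
\begin{equation} \label{eq:model}
	a_n = \alpha_n \tilde{a}_{\lfloor n/N \rfloor}, \quad
	b_n = \beta_n \tilde{a}_{\lfloor n/N \rfloor}, \qquad
	r_n = \frac{\alpha_{n-1}}{\alpha_n}, \quad q_n = \frac{\beta_n}{\alpha_n},
\end{equation}
with $N$-periodic sequences $\alpha > 0$ and $\beta$, and an arbitrary positive sequence $\tilde{a}$.
Periodic modulations were introduced by Janas and Naboko \cite{JanasNaboko}. The soft edge regime was
analysed by \'Swiderski \cite{PeriodicIII}, whose results are four theorems. Our purpose is to give a
simple proof of the hardest one, Theorem~\ref{thm:C}, and of its companion, Theorem~\ref{thm:D}. The
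other two, which concern the model case, take little space, so we prove all four and keep their
original letters.

\begin{maintheorem} \label{thm:A}
	If \eqref{eq:soft} and \eqref{eq:model} hold, then $A$ is self-adjoint and $0$ is not an
	eigenvalue of $A$.
\end{maintheorem}

\begin{maintheorem} \label{thm:B}
	If \eqref{eq:soft} and \eqref{eq:model} hold, then the essential spectrum of $A$
	\begin{enumerate}[(a)]
		\item contains $0$ when $k/\tilde{a}_k \to \infty$,
		\item does not contain $0$ when $k/\tilde{a}_k$ is bounded,
		\item is empty when $k/\tilde{a}_k \to 0$.
	\end{enumerate}
\end{maintheorem}

For these two results we follow the plan of \cite{PeriodicIII}, which draws on
\cite{DombrowskiPedersen, Sahbani}: solve the equation at $x=0$, invert $\calA$, and test on linearly
damped sequences. The block matrix computations of \cite{PeriodicIII} become unnecessary, because both
solutions at $x=0$ can be written down at once.

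To state the remaining theorems, let $\calY$ be the two-dimensional space of real solutions of
\begin{equation} \label{eq:per}
	y_{n+1} + q_n y_n + r_n y_{n-1} = 0 \quad (n \in \ZZ).
\end{equation}
Given real $N$-periodic sequences $s$ and $z$, let $I(s,z) = [x_-, x_+]$ be the range of the Rayleigh
quotient
\begin{equation} \label{eq:rayleigh}
	R(y) = \frac{\sum_{j=0}^{N-1} (z_j y_j^2 - s_j y_{j-1} y_j)}{\sum_{j=0}^{N-1} y_j^2},
	\quad y \in \calY \setminus \{0\},
\end{equation}
and put $\Lambda = \RR \setminus I(s,z)$. The total $N$-variation of a sequence is
$\calV_N(c_n) = \sum_{n \geq 1} |c_{n+N} - c_n|$.

\begin{maintheorem} \label{thm:C}
	Assume \eqref{eq:soft}, and set $\hat{s}_n = r_n a_n - a_{n-1}$ and $\hat{z}_n = b_n - q_n a_n$.
	Suppose that
	\begin{equation} \label{eq:var}
		\calV_N(1/a_n) + \calV_N(\hat{s}_n) + \calV_N(\hat{z}_n) < \infty
	\end{equation}
	and that, with $N$-periodic $s$ and $z$,
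	\begin{equation} \label{eq:lim}
		a_n \to \infty, \qquad \hat{s}_n - s_n \to 0, \qquad \hat{z}_n - z_n \to 0.
	\end{equation}
	Then to each compact $K \subset \Lambda$ there correspond $c_1, c_2 > 0$ such that all generalised
	eigenvectors associated with points of $K$ satisfy
	\[
		c_1 (u_0^2 + u_1^2) \leq a_n (u_{n-1}^2 + u_n^2) \leq c_2 (u_0^2 + u_1^2) \quad (n \geq 1).
	\]
\end{maintheorem}

For constant $r$ and $q$, with $z \equiv 0$, this is due to \'Swiderski and Trojan \cite{PeriodicI},
who built on the work of Clark \cite{Clark}. From \cite{PeriodicI, PeriodicIII} we take the idea that
the shifted Tur\'an determinants
\[
	D^N_n(x) = p_n(x) p_{n+N-1}(x) - p_{n-1}(x) p_{n+N}(x),
\]
suitably normalised, are almost conserved. That part of the argument is short. The real work is to show
that the underlying quadratic forms have finite $N$-variation and have definite limits outside a compact
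interval. In \cite[Sections 3 and 7]{PeriodicIII} this takes a comparison with an auxiliary product of
transfer matrices, Taylor expansions of its entries, identities for derivatives of associated
polynomials, and a conjugation argument relating the residue classes modulo $N$. The later
generalisation \cite[Theorem A]{ChristoffelII} takes finite variation and definiteness as hypotheses.
The article \cite{Essential}, where Levinson-type theorems are used to identify the essential spectrum
with $\overline{\Lambda}$, assumes the former and quotes the limit from \cite{PeriodicIII}. Here all of
these computations are replaced by one scalar identity, Lemma~\ref{lem:green}, from which both
properties are read off.

Finally, let $\Gamma_i > 0$ be the determinant of the quadratic form $\sum_{j=0}^{N-1} y_j^2$ on
$\calY$ in the coordinates $(y_{i-1}, y_i)$, and let
\begin{equation} \label{eq:h}
	h_i(x) = 4 \Gamma_i (x - x_-)(x - x_+).
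\end{equation}
Remark~\ref{rem:same} shows that $h_i$ and $\Lambda$ are the same objects as in \cite{PeriodicIII}.

\begin{maintheorem} \label{thm:D}
	Under the hypotheses of Theorem~\ref{thm:C}, for each $i \in \{0, \ldots, N-1\}$ the functions
	$a_{(k+1)N+i-1}^2 |D^N_{kN+i}|$ converge locally uniformly on $\Lambda$, as $k \to \infty$, to a
	positive continuous function $\widetilde{g}^i$. The operator $A$ is self-adjoint, and on $\Lambda$
	the measure $\mu$ is absolutely continuous with
	\[
		\mu'(x) = \frac{\sqrt{h_i(x)}}{2 \pi \widetilde{g}^i(x)}.
	\]
\end{maintheorem}

The density formula is proved in \cite[Theorem D]{PeriodicIII} under the additional hypothesis
$a_{n+N} - a_n \to 0$, which is expected there to be superfluous. It is still assumed, along a residue
class, in \cite[Theorem B]{ChristoffelII}. Following \cite{PeriodicII}, both proofs continue the
coefficients periodically from some index on, apply a theorem of Geronimo and Van Assche
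\cite{GeronimoVanAssche}, and use the hypothesis to control the error made at the junction. We cut the
matrix off instead, as in the formula of Carmona \cite{Carmona} and its version for Jacobi matrices due
to Simon \cite{Simon2007}. Then there is no junction, and no spectral theory of periodic matrices is
needed. To our knowledge, Theorem~\ref{thm:D} is new in this generality.

Section~\ref{sec:prelim} lists the classical facts that we use and describes the space $\calY$.
Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:sa},
\ref{sec:phase}, \ref{sec:asymp} and \ref{sec:density}, in this order. The last two of these sections
do not depend on the first two. In Section~\ref{sec:examples} we compute $I(s,z)$ in two examples.

\section{Preliminaries} \label{sec:prelim}

\subsection{Classical facts}
Beyond elementary spectral theory we need only the following.
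\begin{enumerate}[(F1)]
	\item The operator $A$ is self-adjoint if $(p_n(0) : n \geq 0) \notin \ell^2$
	\cite[Theorem 3]{Simon1998}, and also if Carleman's condition $\sum_n 1/a_n = \infty$ holds
	\cite[Corollary 6.19]{Schmudgen}.
	\item Hilbert's matrix $\big(1/(m+n+1) : m,n \geq 0\big)$ is bounded on $\ell^2$
	\cite[Chapter IX]{HLP}.
	\item If $\mu_n$ and $\mu$ are probability measures on $\RR$ whose Stieltjes transforms satisfy
	$\int (x-\lambda)^{-1} \ud\mu_n(x) \to \int (x-\lambda)^{-1} \ud\mu(x)$ whenever
	$\Ima \lambda > 0$, then $\mu_n \to \mu$ weakly \cite[Theorem 2.4.4]{AGZ}.
\end{enumerate}
By the norm and the determinant of a quadratic form on $\RR^2$ we mean those of its symmetric matrix.

\subsection{Periodic solutions}
Condition \eqref{eq:soft} forces $N \geq 2$ and, on taking determinants, $r_0 \cdots r_{N-1} = 1$. It
says that for $y \in \calY$ the solutions $(y_{n+N})$ and $(\gamma y_n)$ of \eqref{eq:per} agree at
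$n=-1$ and $n=0$. Hence
\begin{equation} \label{eq:floquet}
	y_{n+N} = \gamma y_n \quad (y \in \calY,\ n \in \ZZ).
\end{equation}
We equip $\calY$ with the scalar product $\sprod{y}{y'}_\calY = \sum_{j=0}^{N-1} y_j y'_j$. For
$n \in \ZZ$ and $x \in \RR$ define a quadratic form on $\RR^2$ by
\begin{equation} \label{eq:H}
	H^x_n(v) = \sum_{j=n}^{n+N-1} y_j \big[ (x - z_j) y_j + s_j y_{j-1} \big],
\end{equation}
where $y \in \calY$ is determined by $(y_{n-1}, y_n)^t = v$.

\begin{proposition} \label{prop:H}
	One has $H^x_{n+N} = H^x_n$ and $4 \det H^x_n = h_n(x)$. In particular, $H^x_n$ is definite if and
	only if $x \in \Lambda$.
\end{proposition}
\begin{proof}
	By \eqref{eq:floquet} the terms in \eqref{eq:H} are $N$-periodic in $j$, so their sum is
	$(x - R(y)) \norm{y}_\calY^2$. Replacing $n$ by $n+N$ only changes $y$ to $\gamma y$. In an
	orthonormal basis of $\calY$ diagonalising the numerator of $R$, the form has the matrix
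	$\diag(x - x_-, x - x_+)$. Passing to the coordinates $(y_{n-1}, y_n)$ multiplies the determinant
	by $\Gamma_n$.
\end{proof}

\section{Self-adjointness} \label{sec:sa}
In this section and the next we assume \eqref{eq:model} and write
$t_n = \tilde{a}_{\lfloor n/N \rfloor}$. Define $w, \tilde{w} \in \calY$ and a sequence $\psi$ by
\[
	w_{-1} = 0, \ w_0 = 1, \qquad \tilde{w}_0 = 0, \ \tilde{w}_1 = 1/\alpha_0, \qquad
	\psi_n = \tilde{w}_n / t_n \quad (n \geq 0).
\]

\begin{lemma} \label{lem:zero}
	One has $\calA w = 0$ and $\calA \psi = \delta_0$.
\end{lemma}
\begin{proof}
	If $t_{n-1} \neq t_n$, then $N$ divides $n$, and so $w_{n-1} = \tilde{w}_n = 0$ by
	\eqref{eq:floquet}. Therefore,
	\begin{align*}
		(\calA w)_n &= t_n (\alpha_{n-1} w_{n-1} + \beta_n w_n + \alpha_n w_{n+1}), \\
		(\calA \psi)_n &= \alpha_{n-1} \tilde{w}_{n-1} + \beta_n \tilde{w}_n + \alpha_n \tilde{w}_{n+1},
	\end{align*}
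	where the first summands are omitted for $n = 0$. Now use \eqref{eq:per} and the initial values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	By Lemma~\ref{lem:zero}, $p_n(0) = w_n$, and every solution of $\calA f = 0$ is a multiple of $w$.
	Since $|w_{kN}| = 1$, we have $w \notin \ell^2$. Thus $A$ is injective, and it is self-adjoint
	by (F1).
\end{proof}

\section{The spectral phase transition} \label{sec:phase}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	(a) For $k \geq 1$ let $w^k = \sum_{0 \leq n < kN} w_n \delta_n$. Since $w_{kN-1} = 0$,
	Lemma~\ref{lem:zero} gives $A w^k = -\gamma^k a_{kN-1} \delta_{kN-1}$. So
	$f = w^1 + \ldots + w^M$ satisfies
	\[
		\norm{Af}^2 = \alpha_{N-1}^2 \sum_{k=0}^{M-1} \tilde{a}_k^2 = o(M^3), \qquad
		\norm{f}^2 \geq \sum_{k=0}^{M-1} f_{kN}^2 = \sum_{k=0}^{M-1} (M-k)^2 \geq \frac{M^3}{3}.
	\]
	Hence $0$ lies in the spectrum. It is not an eigenvalue, so it lies in the essential spectrum.

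	(b), (c) By Lemma~\ref{lem:zero} the Wronskian $a_n (w_n \psi_{n+1} - w_{n+1} \psi_n)$ is constant,
	and its value at $n=0$ is $1$. Consequently, the Green matrix
	$G_{m,n} = w_{\min(m,n)} \psi_{\max(m,n)}$ satisfies $\calA G = \Id$. As $w$ and $\tilde{w}$ are
	bounded, there is $c > 0$ such that
	\[
		|G_{m,n}| \leq \frac{c \, \eta_{\max(m,n)}}{m+n+1}, \quad \text{where} \quad
		\eta_l = \frac{l+1}{t_l}.
	\]
	In case (b) the sequence $\eta$ is bounded, so $G$ is bounded by (F2). Then $AGf = f$ for all
	$f \in \ell^2$, and since $A$ is injective, it has the bounded inverse $G$. In case (c) we have in
	addition $\eta_l \to 0$, so by (F2) the finite sections of $G$ converge to $G$ in norm. Hence
	$A^{-1}$ is compact.
\end{proof}

\section{Bounds on generalised eigenvectors} \label{sec:asymp}
In this section the hypotheses of Theorem~\ref{thm:C} are in force.

\subsection{Definitions}
By \eqref{eq:lim} we have $r_n - a_{n-1}/a_n = \hat{s}_n / a_n \to 0$. Since
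$r_0 \cdots r_{N-1} = 1$, it follows that $r_n > 0$, that the ratios $a_{n-1}/a_n$ lie between two
positive constants, and that $a_{n+N}/a_n \to 1$. Choose a positive $N$-periodic sequence $\alpha$ with
$r_n = \alpha_{n-1}/\alpha_n$. The recurrence \eqref{eq:rec} can be written as a perturbation of
\eqref{eq:per}:
\begin{equation} \label{eq:pert}
	u_{j+1} + q_j u_j + r_j u_{j-1} = \frac{1}{a_j} \big[ (x - \hat{z}_j) u_j + \hat{s}_j u_{j-1} \big]
	\quad (j \geq 1).
\end{equation}
For $n \geq 1$ let $X_n = X_n(x)$ be the matrix which maps $(u_{n-1}, u_n)^t$ to
$(u_{n+N-1}, u_{n+N})^t$ for every solution $u$. It is a product of $N$ one-step matrices with
determinants $a_{j-1}/a_j$, so $\det X_n = a_{n-1}/a_{n+N-1}$. We study the quadratic forms
\[
	Q^x_n(v) = \gamma a_{n-1} \det(v, X_n v), \quad v \in \RR^2.
\]

\subsection{Green's formula over one period}
We compare a generalised eigenvector with the solution of \eqref{eq:per} that has the same values at
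$n-1$ and $n$. By \eqref{eq:floquet}, their Wronskian one period later is a multiple of the Tur\'an
determinant.

\begin{lemma} \label{lem:green}
	Let $n \geq 1$, let $u$ solve \eqref{eq:pert}, and let $y \in \calY$ satisfy
	$(y_{n-1}, y_n)^t = (u_{n-1}, u_n)^t = v$. Then
	\begin{equation} \label{eq:green}
		Q^x_n(v) = \sum_{j=n}^{n+N-1} y_j \big[ (x - \hat{z}_j) u_j + \hat{s}_j u_{j-1} \big]
		\prod_{l=n}^{j} \Big( 1 - \frac{\hat{s}_l}{r_l a_l} \Big).
	\end{equation}
\end{lemma}
\begin{proof}
	Put $W_j = \alpha_j (y_j u_{j+1} - y_{j+1} u_j)$. Then $W_{n-1} = 0$ and, by \eqref{eq:floquet},
	\[
		W_{n+N-1} = \gamma \alpha_{n-1} (u_{n-1} u_{n+N} - u_n u_{n+N-1})
		= \frac{\alpha_{n-1}}{a_{n-1}} Q^x_n(v).
	\]
	By \eqref{eq:per} and \eqref{eq:pert},
	\[
		W_j - W_{j-1} = \alpha_j y_j (u_{j+1} + q_j u_j + r_j u_{j-1})
		= \frac{\alpha_j}{a_j} y_j \big[ (x - \hat{z}_j) u_j + \hat{s}_j u_{j-1} \big].
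	\]
	Sum over $n \leq j < n+N$ and note that
	\[
		\frac{a_{n-1}}{\alpha_{n-1}} \frac{\alpha_j}{a_j} = \prod_{l=n}^j \frac{a_{l-1}}{r_l a_l}
		= \prod_{l=n}^{j} \Big( 1 - \frac{\hat{s}_l}{r_l a_l} \Big). \qedhere
	\]
\end{proof}

\begin{corollary} \label{cor:forms}
	For every compact $K \subset \RR$,
	\[
		\lim_{n \to \infty} \sup_{x \in K} \norm{Q^x_n - H^x_n} = 0 \quad \text{and} \quad
		\sum_{n=1}^\infty \sup_{x \in K} \norm{Q^x_{n+N} - Q^x_n} < \infty.
	\]
\end{corollary}
\begin{proof}
	Let $\xi_j = (1/a_j, \hat{s}_j, \hat{z}_j)$. Use \eqref{eq:per} and \eqref{eq:pert} to express all
	$y_j$ and $u_j$ in \eqref{eq:green} through $v$. The coefficients of $Q^x_n$ then become polynomials
	in $x, \xi_n, \ldots, \xi_{n+N-1}$, and these polynomials depend only on $n \bmod N$. Substituting
	$(0, s_j, z_j)$ for each $\xi_j$ turns \eqref{eq:pert} into \eqref{eq:per}, hence $u_j$ into $y_j$,
	and hence \eqref{eq:green} into \eqref{eq:H}. Polynomials are Lipschitz on bounded sets, so there is
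	$c > 0$ such that for $x \in K$ and $n \geq 1$
	\[
		\norm{Q^x_n - H^x_n} \leq c \sum_{j=n}^{n+N-1} \norm{\xi_j - (0, s_j, z_j)}, \qquad
		\norm{Q^x_{n+N} - Q^x_n} \leq c \sum_{j=n}^{n+N-1} \norm{\xi_{j+N} - \xi_j}.
	\]
	It remains to apply \eqref{eq:lim} and \eqref{eq:var}.
\end{proof}

\subsection{Convergence of Tur\'an determinants}
For a generalised eigenvector $u$ associated with $x$ put
\[
	\vec{u}_n = \sqrt{a_{n-1}} \begin{pmatrix} u_{n-1} \\ u_n \end{pmatrix}, \qquad
	S_n = Q^x_n(\vec{u}_n) = \gamma a_{n-1}^2 (u_{n-1} u_{n+N} - u_n u_{n+N-1}).
\]
Both are continuous functions of $(x, u_0, u_1)$, and $\vec{u}_n \neq 0$ unless $u = 0$.

\begin{proposition} \label{prop:conv}
	Let $\Omega \subset \Lambda \times (\RR^2 \setminus \{0\})$ be compact. For each $i$ the functions
	$|S_{kN+i}|$ converge uniformly on $\Omega$ to a positive continuous function. Moreover, on $\Omega$
	the norms $\norm{\vec{u}_n}$, $n \geq 1$, lie between two positive constants independent of $n$.
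\end{proposition}
\begin{proof}
	Let $K$ be the projection of $\Omega$ to $\Lambda$, and let
	$\varepsilon_n = \sup_{x \in K} \norm{Q^x_{n+N} - Q^x_n}$. By Proposition~\ref{prop:H} and
	Corollary~\ref{cor:forms} there are $c$ and $M$ such that for $n \geq M$ we have
	$c \varepsilon_n \leq 1/2$ and
	\begin{equation} \label{eq:definite}
		c^{-1} \norm{v}^2 \leq |Q^x_n(v)| \leq c \norm{v}^2 \quad (x \in K,\ v \in \RR^2).
	\end{equation}
	Since $Q^x_n(X_n v) = (\det X_n) Q^x_n(v)$ and $\vec{u}_{n+N} = (\det X_n)^{-1/2} X_n \vec{u}_n$,
	we have $Q^x_n(\vec{u}_{n+N}) = S_n$. Thus for $n \geq M$
	\[
		|S_{n+N} - S_n| = |(Q^x_{n+N} - Q^x_n)(\vec{u}_{n+N})|
		\leq \varepsilon_n \norm{\vec{u}_{n+N}}^2 \leq c \varepsilon_n |S_n|,
	\]
	and so $\big| \log|S_{n+N}| - \log|S_n| \big| \leq 2c\varepsilon_n$. As
	$\sum_n \varepsilon_n < \infty$, the continuous functions $\log |S_n|$, $n \geq M$, are uniformly
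	bounded on $\Omega$ and converge uniformly along each residue class. This proves the first claim and,
	by \eqref{eq:definite}, the second one for $n \geq M$. The finitely many $n < M$ are covered by
	compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	By homogeneity we may assume that $u_0^2 + u_1^2 = 1$. Apply Proposition~\ref{prop:conv} to the
	product of $K$ and the unit circle, and recall that $a_n$ is comparable to $a_{n-1}$.
\end{proof}

\begin{remark} \label{rem:same}
	Let $\discr X = (\tr X)^2 - 4 \det X$. In \cite{PeriodicIII}, $h_i$ is minus the discriminant of
	the limit of $a_{n+N-1}(X_n - \gamma \Id)$ along $n \equiv i \pmod N$, and $\Lambda = \{h_0 > 0\}$.
	Adding a multiple of $\Id$ does not change the discriminant, and the form $\det(v, Xv)$ has
	determinant $-\frac{1}{4} \discr X$. So that polynomial is the limit of
	$4 (a_{n+N-1}/a_{n-1})^2 \det Q^x_n$, namely $4 \det H^x_i$, in agreement with \eqref{eq:h}.
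\end{remark}

\section{The density of the spectral measure} \label{sec:density}
For a positive definite quadratic form $P$ on $\RR^2$ and $n \geq 1$ we set
\[
	\rho_n(x; P) = \frac{\sqrt{\det P}}{\pi a_{n-1} P\big(p_{n-1}(x), p_n(x)\big)}, \quad x \in \RR.
\]
The next two statements concern an arbitrary self-adjoint Jacobi matrix. The first is the
Carmona--Simon formula \cite[Theorem 2.1]{Simon2007} with a general complex boundary parameter; see
\cite{KrutikovRemling} for a related formula with a parameter depending analytically on $x$. We include
a proof, which uses the same dissipative truncation as \cite{Simon2007}.

\begin{lemma} \label{lem:carmona}
	If $A$ is self-adjoint, then for each fixed $P$ the measures $\rho_n(x; P) \ud x$ converge weakly
	to $\mu$.
\end{lemma}
\begin{proof}
	Scaling $P$ does not change $\rho_n$, so we may assume that $P(v) = |v_2 + \tau v_1|^2$ with
	$\Ima \tau > 0$. Then $\sqrt{\det P} = \Ima \tau$. Let $T$ be the upper left $n \times n$ corner of
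	$\calA$ with $b_{n-1}$ replaced by $b_{n-1} - a_{n-1} \tau$. For
	$f = (f_0, \ldots, f_{n-1})^t \in \CC^n$,
	\begin{equation} \label{eq:dissip}
		\Ima \sprod{f}{(T - \lambda) f} = \Ima \lambda \, \norm{f}^2 + a_{n-1} \Ima \tau \, |f_{n-1}|^2,
	\end{equation}
	the scalar product being linear in the first argument. If $\Ima \lambda \geq 0$ and
	$(T - \lambda) f = 0$, then $f_{n-1} = 0$, and backward recursion gives $f = 0$. Hence, for
	$\Ima \lambda \geq 0$ we may set $f = (T - \lambda)^{-1} \delta_0$ and $m_n(\lambda) = f_0$. The
	left-hand side of \eqref{eq:dissip} is then $\Ima m_n(\lambda)$.

	Let $\lambda = x$ be real. The vector $\mathbf{p} = (p_0(x), \ldots, p_{n-1}(x))^t$ satisfies
	$(T - x) \mathbf{p} = -a_{n-1} (p_n(x) + \tau p_{n-1}(x)) \delta_{n-1}$. As $T^t = T$, we get
	\[
		1 = \mathbf{p}^t (T - x) f = -a_{n-1} \big(p_n(x) + \tau p_{n-1}(x)\big) f_{n-1},
	\]
	and \eqref{eq:dissip} becomes $\Ima m_n(x) = \pi \rho_n(x; P)$. The function $m_n$ is rational, has
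	no poles in the closed upper half-plane, and equals $-1/\lambda + O(\lambda^{-2})$ at infinity. By
	Cauchy's formula it is the Stieltjes transform of $\rho_n(x; P) \ud x$, and this measure has mass
	one.

	Now fix $\lambda$ with $\Ima \lambda > 0$. By \eqref{eq:dissip}, $\norm{f} \leq 1 / \Ima \lambda$.
	Extended by zeros, $f$ satisfies the first $n-1$ equations of the system
	$(\calA - \lambda) f = \delta_0$. As $n \to \infty$, every weak limit point of these vectors in
	$\ell^2$ solves the whole system, so it equals $(A - \lambda)^{-1} \delta_0$. Therefore
	$m_n(\lambda) \to \sprod{(A - \lambda)^{-1} \delta_0}{\delta_0}$, and (F3) applies.
\end{proof}

Since two close forms give densities whose ratio is close to $1$ for all $n$ at once, we can let $P$
vary with $x$.

\begin{proposition} \label{prop:freeze}
	Let $A$ be self-adjoint, and let $P_x$ be positive definite forms depending continuously on $x$ in
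	an open set $U \subset \RR$. If $\rho_n(x; P_x) \to \rho(x)$ locally uniformly on $U$ as
	$n \to \infty$ along some subsequence, then $\mathrm{d}\mu = \rho \ud x$ on $U$.
\end{proposition}
\begin{proof}
	Let $\kappa > 1$. Each $x_0 \in U$ has a neighbourhood in $U$ on which
	$\kappa^{-1} P_{x_0} \leq P_x \leq \kappa P_{x_0}$, and hence
	\[
		\kappa^{-2} \rho_n(x; P_x) \leq \rho_n(x; P_{x_0}) \leq \kappa^2 \rho_n(x; P_x)
		\quad (n \geq 1).
	\]
	Integrate against a continuous $\varphi \geq 0$ with compact support in this neighbourhood and pass
	to the limit. By Lemma~\ref{lem:carmona},
	\[
		\kappa^{-2} \int \varphi \rho \ud x \leq \int \varphi \ud \mu \leq
		\kappa^2 \int \varphi \rho \ud x.
	\]
	A partition of unity extends this to every continuous $\varphi \geq 0$ with compact support in $U$.
	Finally, let $\kappa \to 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
	The differences $a_n/\alpha_n - a_{n-1}/\alpha_{n-1} = \hat{s}_n/\alpha_{n-1}$ are bounded. Hence
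	$a_n = O(n)$, and $A$ is self-adjoint by (F1).

	Take $u_n = p_n(x)$, so that $|S_n| = a_{n-1}^2 |D^N_n(x)|$, and let $n \to \infty$ along
	$n \equiv i \pmod N$. Since $a_{n+N-1}/a_{n-1} \to 1$, Proposition~\ref{prop:conv} gives the
	assertion about $\widetilde{g}^i$, together with $|S_n| \to \widetilde{g}^i$. It also shows that
	$\vec{u}_n$ is locally uniformly bounded on $\Lambda$. So, by Corollary~\ref{cor:forms},
	\[
		a_{n-1} \big| H^x_i\big(p_{n-1}(x), p_n(x)\big) \big| = |H^x_n(\vec{u}_n)|
		= |S_n| + o(1) \to \widetilde{g}^i(x)
	\]
	locally uniformly on $\Lambda$. By Proposition~\ref{prop:H}, $P_x = |H^x_i|$ is a continuous family
	of positive definite forms on $\Lambda$ with $\sqrt{\det P_x} = \frac{1}{2} \sqrt{h_i(x)}$. Thus
	$\rho_n(x; P_x) \to \sqrt{h_i(x)} / (2 \pi \widetilde{g}^i(x))$ locally uniformly, and
	Proposition~\ref{prop:freeze} finishes the proof.
\end{proof}

\section{Examples} \label{sec:examples}
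It is immediate from \eqref{eq:rayleigh} that $I(0,0) = \{0\}$. Here are two further cases in which the
interval has a closed form.

\subsection{Multiple weights of linear growth}
In the first example $a_{n+N} - a_n$ does not tend to zero, so the density formula is not covered by
\cite[Theorem D]{PeriodicIII} or \cite[Theorem B]{ChristoffelII}.

\begin{example}
	Assume \eqref{eq:soft} and \eqref{eq:model} with $\tilde{a}_k = k+1$. Then Theorems \ref{thm:C}
	and~\ref{thm:D} apply, and with $w, \tilde{w}$ as in Section~\ref{sec:sa},
	\[
		x_\pm = \frac{1}{2 \big( \sprod{w}{\tilde{w}}_\calY \pm
		\norm{w}_\calY \norm{\tilde{w}}_\calY \big)}.
	\]
	For $N = 2$, $\alpha \equiv 1$ and $\beta \equiv 0$ these are the endpoints $\pm 1/2$ of the gap
	found by Moszy\'nski \cite{Moszynski}, and $h_0(x) = 4x^2 - 1$.
\end{example}
\begin{proof}
	Here $\hat{z} \equiv 0$, while $\hat{s}_n$ equals $\alpha_{N-1}$ if $N$ divides $n$ and vanishes
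	otherwise. Moreover, $1/a_n$ decreases to $0$ along each residue class. For
	$y = c w + \tilde{c} \tilde{w}$ we have $y_0 = c$ and $\alpha_{N-1} y_{-1} = -\tilde{c}$. Hence
	$R(y) = c \tilde{c} / \norm{c w + \tilde{c} \tilde{w}}_\calY^2$, which is extremal when
	$|c| \norm{w}_\calY = |\tilde{c}| \norm{\tilde{w}}_\calY$.
\end{proof}

\subsection{Constant modulating sequences}
For $z \equiv 0$ the following interval appears in \cite{PeriodicI}, where it is described by a
quadratic equation involving Chebyshev polynomials.

\begin{example}
	Let $r \equiv 1$ and $q \equiv -2 \cos \theta$, where $\theta = k\pi/N$ and $1 \leq k \leq N-1$.
	Then $I(s,z)$ has centre $m$ and radius $|\omega|$, where
	\[
		m = \frac{1}{N} \sum_{j=0}^{N-1} (z_j - s_j \cos \theta), \qquad
		\omega = \frac{1}{N} \sum_{j=0}^{N-1} (z_j - s_j e^{-\mathrm{i}\theta}) e^{2\mathrm{i}j\theta}.
	\]
\end{example}
\begin{proof}
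	Each element of $\calY$ is a multiple of $y_j = \cos(j\theta + \phi)$ for some $\phi \in \RR$. Since
	$\sum_{j=0}^{N-1} e^{2\mathrm{i}j\theta} = 0$, we have $\norm{y}_\calY^2 = N/2$ and
	$R(y) = m + \Rea(\omega e^{2\mathrm{i}\phi})$.
\end{proof}

\end{document}
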